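\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\PPAD}{\textnormal{\textsf{PPAD}}}
\newcommand{\Clip}{\textnormal{\textsc{RobustClip}}}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\tr}{tr}

\title{Accuracy Thresholds for Variational Inequalities over $\ell_p$ Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

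\begin{document}
\maketitle

\begin{abstract}
Anagnostides, Panageas and Yan proved that affine variational inequalities (VIs) over the $\ell_p$ ball are \PPAD-complete at inverse-polynomial accuracy for every $p\ne2$, and asked about constant accuracy. We show that the answer differs on the two sides of $p=2$. For $1$-Lipschitz affine operators in dimension $d$ and every $p\neq2$, reaching gap $c_pd^{1-2/p}$ is \PPAD-complete. For $p>2$ this is optimal up to the constant. For $p<2$ we reach gap $\eps$ in time $2^{\widetilde O(\eps^{-p/(2-p)})}$ times a polynomial, and the exponent $p/(2-p)$ is optimal under the exponential time hypothesis for \PPAD.

Under the same hypothesis, we show that constant accuracy requires time $d^{\widetilde\Omega(\log d)}$ for quadratic operators on the Euclidean ball, and for affine operators with $1<p<2$ when the Lipschitz constant is measured from $\ell_p$ to its dual. These lower bounds use the recently announced PCP theorem for \PPAD. The algorithm, and hardness at constant accuracy for $p>2$, do not depend on it.
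\end{abstract}

\section{Introduction}

Given a compact convex set and a continuous operator $F$ on it, the \emph{variational inequality (VI)} problem is to find a point $x$ at which $F(x)$ is an outward normal. Nash equilibria, stationary points and fixed points all take this form. Even for affine operators, the problem is \PPAD-complete over the simplex and over the cube~\cite{CDT,Rub15}.

Anagnostides, Panageas and Yan~\cite{APY} recently treated all $\ell_p$ balls. They showed that affine VIs are solvable in polynomial time for $p=2$ and \PPAD-complete for every other $p$, and that quadratic VIs are \PPAD-complete for $p=2$. For finite $p$ their hardness holds at accuracy $d^{-c}$, and they leave constant accuracy open. Hardness at accuracy $d^{-c}$ is compatible with an approximation scheme, and also with hardness of every nontrivial approximation. We therefore ask:
\begin{center}
\emph{How accurately can a VI over an $\ell_p$ ball be solved in polynomial time?}
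\end{center}

\subsection{Our results}

Throughout, $p\ge1$ is a fixed rational number or $\infty$, $q$ is its dual exponent, and $B_p^d$ is the unit $\ell_p$ ball in $\R^d$. Given $F$ and $\eps>0$, the task is to find $x\in B_p^d$ with
\[
 \Gap(x;F):=\max_{x'\in B_p^d}\ip{x'-x}{F(x)}=\norm{F(x)}_q-\ip{x}{F(x)}\le\eps .
\]
The gap scales with $F$, so a normalization is needed. In~\cite{APY}, $F$ is $1$-Lipschitz in the Euclidean norm. We call such instances \emph{standard}; they lie in \PPAD~\cite[Appendix~B]{APY}. We call an affine instance $F(x)=Ax+b$ \emph{intrinsic} if $\norm A_{p\to q}\le1$ and $\norm b_q\le1$. In an intrinsic instance every point has gap at most $4$.

Our first result replaces the accuracy $d^{-c_p}$ in the main theorem of~\cite{APY} by an explicit one, which grows with the dimension when $p>2$.

\begin{theorem}[See Theorem~\ref{thm:hard}]\label{in:hard}
For every $p\ne2$, standard affine VIs are \PPAD-complete at gap $c_pd^{1-2/p}$, for a constant $c_p>0$. For $p>2$, gap $3d^{1-2/p}$ can be reached in polynomial time, and intrinsic affine VIs are \PPAD-complete at constant gap.
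\end{theorem}

For $p<2$, the hardness of standard instances does not extend to constant accuracy. Below, $L$ is the input length and ETH stands for the exponential time hypothesis.

\begin{theorem}[See Theorem~\ref{thm:alg}]\label{in:alg}
For $1\le p<2$, standard affine VIs can be solved to gap $\eps$ in time $(2/\eps)^{O(\eps^{-p/(2-p)})}\poly(L)$. Under ETH for \PPAD, the exponent $p/(2-p)$ cannot be lowered.
\end{theorem}

These two theorems answer the question of~\cite{APY} for affine operators. They leave out quadratic operators on the Euclidean ball, to which that question also applies. They also leave out intrinsic instances with $p<2$, where the condition on $A$ is much weaker than the standard one. We rule out approximation schemes in both cases.

\begin{theorem}[See Theorem~\ref{thm:qp}]\label{in:qp}
Under ETH for \PPAD, reaching a sufficiently small constant gap requires time $d^{\widetilde\Omega(\log d)}$, both for standard quadratic VIs with $p=2$ and for intrinsic affine VIs with $1<p<2$.
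\end{theorem}

For $p=1$, a quasi-polynomial lower bound for intrinsic instances follows from Rubinstein's theorem on bimatrix games~\cite{Rub16} and the reduction in~\cite{APY}. Thus, under ETH for \PPAD, intrinsic affine VIs have a polynomial-time approximation scheme exactly when $p=2$. We do not prove that the problems in Theorem~\ref{in:qp} are \PPAD-hard at constant gap. Table~\ref{tab} summarizes the results.

\begin{table}[h]
\centering\small
\caption{VIs over $B_p^d$. Lower bounds on running time assume ETH for \PPAD, and factors polynomial in $L$ are omitted.}\label{tab}
\begin{tabular}{llll}
\toprule
Exponent & Operator & Gap & Complexity\\
\midrule
$p\ne2$ & standard affine & $c_pd^{1-2/p}$ & \PPAD-complete\\
$p>2$ & standard affine & $3d^{1-2/p}$ & polynomial\\
$1\le p<2$ & standard affine & $\eps$ & $2^{\widetilde\Theta(\eps^{-p/(2-p)})}$\\
$p>2$ & intrinsic affine & constant & \PPAD-complete\\
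$1<p<2$ & intrinsic affine & constant & between $d^{\widetilde\Omega(\log d)}$ and $2^{\widetilde O(d^{2/q})}$\\
$p=2$ & standard quadratic & constant & at least $d^{\widetilde\Omega(\log d)}$\\
\bottomrule
\end{tabular}
\end{table}

\begin{remark}
The lower bounds above use the quasilinear PCP theorem for \PPAD, conjectured in~\cite{BPR} and announced in a recent preprint~\cite{OAI}. We quote it as Theorem~\ref{thm:pcp}; a reader may also take it as a hypothesis. Our algorithms do not use it. Neither does Proposition~\ref{prop:pad}, which gives \PPAD-hardness at gap $d^{1-2/p-\delta}$ for all $p>2$ and $\delta>0$.
\end{remark}

\subsection{Technical overview}

\paragraph{Hardness at the optimal scale.}
We keep two ideas of~\cite{APY}: the boundary condition applies a nonlinear scalar map to each coordinate, and an anchor fixes the multiplier. We use a ball of radius $\Theta(d^{1/p})$ and control errors on average. A constant error per coordinate is then affordable, which gives the scale $d^{1-2/p}$.

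\paragraph{Two rounds of sparsification.}
For $p<2$ and $k=\eps^{-p/(2-p)}$, a point of $B_p^d$ is within Euclidean distance $\sqrt\eps$ of a $k$-sparse vector. The image of the remainder under $A$ is in turn within $\ell_q$ distance $\eps$ of a $k$-sparse vector. So $2k$ entries describe a solution. Trying all supports would cost $d^{O(k)}$. To avoid this, we make the verification local in a graph whose degree depends only on $\eps$.

\paragraph{Lifting to tensor powers.}
On flat unit vectors in $\R^n$, a useful coordinatewise product must be scaled by $\sqrt n$, so it is far from $1$-Lipschitz. We instead store $x$ as $x^{\otimes2K}$ with $K\approx\sqrt n$. By the birthday effect, a damped coordinatewise product of the right size can be extracted from this tensor by a constant number of matrix products and bounded linear maps. The same operations turn it into a tangent vector to the manifold of tensor powers. The main difficulty is to extend this tangent field to the ambient space without creating spurious zeros. We do so with an explicit homotopy along the radius. Finally, a matrix product is a quadratic map, and for $p<2$ it is also the second-order term of a minimum-$\ell_p$-norm interpolation, with coefficient $2-p$. An affine VI can enforce such an interpolation.

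\subsection{Further related work}

\paragraph{Hardness of approximate equilibria.}
The case $p=\infty$ of Theorem~\ref{in:hard} is essentially the known consequence of the PCP conjecture for weak Nash equilibria~\cite{BPR}; Golowich~\cite{Gol} states it for VIs over the cube. Birthday repetition underlies the lower bounds for bimatrix games in~\cite{BPR,Rub16}. Turning a field from a default direction towards an embedded path goes back to Hirsch, Papadimitriou and Vavasis~\cite{HPV}.

\paragraph{Tensor optimization.}
Quasi-polynomial lower bounds for \emph{optimization} over the sphere come from unentangled quantum proofs~\cite{ABDFS} and the product test of Harrow and Montanaro~\cite{HM}. Barak et al.~\cite{BBHKSZ} transferred them to the $2\to4$ norm. Theorem~\ref{in:qp} is an analogue for a total search problem. Our analysis of the product test follows Soleimanifar and Wright~\cite{SW}.

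\paragraph{Approximation schemes.}
Enumerating sparse approximations is the method of~\cite{LMM,Bar} for bimatrix games. Bernasconi et al.~\cite{BCCF} give a quasi-polynomial scheme for polynomial VIs over polytopes with few vertices. Hermelin et al.~\cite{HHKW} use bounded degree to find equilibria of small support in sparse games, and our search uses representative families as in~\cite{Mon}.

\section{Preliminaries}

\paragraph{Notation.}
An unsubscripted norm is Euclidean, or Frobenius for matrices. Scalar functions act on vectors coordinatewise, and $\clip(s)=\min\{1,\max\{0,s\}\}$. Constants may depend on $p$ but not on the instance. \emph{ETH for \PPAD}~\cite{BPR} asserts that \textsc{End-of-Line} instances of length $N$ require time $2^{\widetilde\Omega(N)}$: for some constant $a$, no algorithm runs in time $2^{O(N/\log^aN)}$. Our lower bounds have the same meaning and allow an extra factor $\poly(L)$.

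\subsection{A robust fixed-point problem}

A \emph{generalized circuit} has nodes with values $u_i\in[0,1]$, and gates with one output and at most two inputs $a,b$. No node is the output of two gates. At tolerance $\tau$, an arithmetic gate requires its output to be within $\tau$ of the clip of $\alpha$, $\alpha u_a$, $u_a$, $u_a+u_b$ or $u_a-u_b$, where $\alpha\in[0,1]$ is rational. Call a value true if it is at least $1-\tau$, and false if it is at most $\tau$. A comparison gate requires a true output if $u_a<u_b-\tau$ and a false output if $u_a>u_b+\tau$. An \textsf{Or} gate requires a true output if some input is true and a false output if both are false. The \textsf{And} gate is dual, and \textsf{Not} exchanges true and false.

\begin{theorem}[\cite{OAI}]\label{thm:pcp}
There are rational constants $0<\tau<1/10$ and $\delta>0$, and a polynomial-time reduction from \textsc{End-of-Line} instances of length $N$ to the problem of satisfying, at tolerance $\tau$, all but a $\delta$ fraction of the gates of a generalized circuit of length $N(\log N)^{O(1)}$.
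\end{theorem}

We use the following form. An instance of \Clip{} is a rational matrix $W\in\R^{n\times n}$ with absolute row and column sums at most $C_0$, and a rational vector $c$ with $\norm c_\infty\le C_0$. With $T(u)=\clip(Wu+c)$, a solution is a vector $u\in\R^n$ with $\norm{u-T(u)}_1\le\delta_0n$. By taking disjoint copies, we may assume that $n$ exceeds any constant.

\begin{lemma}\label{lem:clip}
For suitable constants $C_0\ge1\ge\delta_0>0$, \Clip{} is \PPAD-hard, and it requires time $2^{\widetilde\Omega(n)}$ under ETH for \PPAD.
\end{lemma}
\begin{proof}
Take a circuit from Theorem~\ref{thm:pcp} with $g$ gates, and discard unused nodes, so that $n\le3g$. If $i$ is the output of an arithmetic gate, let $(Wu+c)_i$ be the expression in its definition. For comparison, \textsf{Or}, \textsf{And} and \textsf{Not} gates use, respectively,
\[
 \tfrac12+(u_b-u_a)/\tau,\qquad 4(u_a+u_b)-2,\qquad 4(u_a+u_b)-5,\qquad 2-4u_a .
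\]
As in~\cite{BPR}, we give up on nodes of large fan-out. Freeze each node that is not an output or is read more than $4/\delta$ times, by zeroing its row and column of $W$ and its entry of $c$. At most $\delta g/2$ gates have a frozen output, and the required bounds hold for a constant $C_0$.

Given a solution $u$, put $u'=T(u)$. It vanishes on frozen nodes, and $\norm{u'-T(u')}_1\le C_0\delta_0n$. A gate with unfrozen output $i$ is satisfied by $u'$ if $|u'_i-T_i(u')|\le\tau$. So at most $\delta g/2+3C_0\delta_0g/\tau$ gates fail, which is at most $\delta g$ for small $\delta_0$.
\end{proof}

\subsection{Approximating the clip function}

Put $\eta_0=\delta_0/(16C_0)$. Call $N:\R\to\R$ \emph{$\eta$-accurate} if $|N(s)-\clip(s)|\le\eta(1+|s|)$ for all $s$.

\begin{lemma}\label{lem:approx}
\begin{enumerate}[label=(\roman*)]
\item If $\psi:\R\to\R$ is bounded, continuous and nonconstant, and $\eta>0$, then some finite sum $\sum_{j=1}^J\gamma_j\psi(a_js+a_j')$ with rational parameters is $\eta$-accurate.
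\item If $N$ is $\eta_0$-accurate and $\norm{u-N(Wu+c)}_1\le\delta_0n/4$, then $\norm{u-T(u)}_1\le\delta_0n/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By~\cite[Theorem~5]{Hor}, a finite signed measure on $\R$ that annihilates every $\psi(as+a')$ is zero. By the Hahn--Banach and Riesz theorems, the functions $\psi(as+a')/(1+|s|)$ therefore span a dense subspace of the continuous functions vanishing at infinity. They depend continuously on $(a,a')$ in the supremum norm, so rational parameters suffice.

(ii) Let $D=\norm{u-T(u)}_1$. Since $\norm u_1\le n+D$, we have $D\le\delta_0n/4+\eta_0(3C_0n+C_0D)$. Hence $D\le7\delta_0n/15$.
\end{proof}

\section{Multipliers on an \texorpdfstring{$\ell_p$}{lp} ball}

Let $1\le p<\infty$. The next inequality lets us compare an approximate solution with any point, feasible or not.

\begin{lemma}\label{lem:mult}
Let $z$ have gap at most $\eps$ over the $\ell_p$ ball of radius $R$, and put $\lambda=\norm{F(z)}_q/R^{p-1}$. For every vector $\xi$,
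\[
 \ip{F(z)}{\xi-z}\le\frac\lambda p\bigl(\norm\xi_p^p-R^p\bigr)+\eps\le\frac\lambda p\bigl(\norm\xi_p^p-\norm z_p^p\bigr)+\eps .
\]
\end{lemma}
\begin{proof}
The left side is at most $\norm{F(z)}_q(\norm\xi_p-R)+\eps$, and $pR^{p-1}(t-R)\le t^p-R^p$ for $t\ge0$.
\end{proof}

For $\lambda\ge0$, let $\sigma_\lambda(t)$ be the minimizer of $\frac12(s-t)^2+\frac\lambda p|s|^p$ over $s$. For $p>1$ this is the inverse mapping of~\cite{APY}. It is odd, nondecreasing and $1$-Lipschitz, and $|\sigma_\lambda(t)|$ is nonincreasing in $\lambda$. If $s=\sigma_\lambda(t)$, then $t=s+\lambda j$ for a subgradient $j$ of $|s|^p/p$, and so $s=\sigma_{\lambda'}(t+(\lambda'-\lambda)j)$. Hence
\begin{equation}\label{eq:sigma}
 |\sigma_{\lambda'}(t)-\sigma_\lambda(t)|\le|\lambda'-\lambda|\max\{1,|\sigma_\lambda(t)|\}^{p-1}.
\end{equation}

We also use two standard convexity bounds; see~\cite[Lemma~A.1]{APY}. For $p>2$, the value of $\frac1p\norm\cdot_p^p$ at $\zeta$ exceeds its tangent approximation from $\xi$ by at least $\frac{2^{2-p}}p\norm{\zeta-\xi}_p^p$. For $1<p\le2$, the function $\frac12\norm\cdot_p^2$ is $(p-1)$-strongly convex with respect to $\norm\cdot_p$.

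\section{Affine VIs at gap \texorpdfstring{$d^{1-2/p}$}{d\textasciicircum(1-2/p)}}

\begin{theorem}\label{thm:hard}
Let $p\ne2$. There is $c_p>0$ such that standard affine VIs with coefficients in $[-1,1]$ are \PPAD-complete at gap $c_pd^{1-2/p}$, and require time $2^{\widetilde\Omega(d)}$ under ETH for \PPAD. If $p>2$, both conclusions hold for intrinsic affine VIs at a constant gap, and standard affine VIs can be solved to gap $3d^{1-2/p}$ in polynomial time.
\end{theorem}

\subsection{The construction}

Let $p<\infty$. The function $\psi_\lambda(t)=\sigma_\lambda(t+1)-\sigma_\lambda(t)$ takes values in $[0,1]$. We have $\sigma_1(0)=0$ and $\sigma_1(2)=1$. If $\psi_1$ were constant, we would get $\sigma_1(4)=2$, that is, $2+2^{p-1}=4$, contrary to $p\ne2$. So Lemma~\ref{lem:approx} gives parameters for which
\[
 N_\lambda(s)=\sum_{j=1}^J\gamma_j\psi_\lambda(a_js+a_j')
\]
is $\eta_0/2$-accurate at $\lambda=1$. The functions $N_\lambda$ are uniformly bounded, and by~\eqref{eq:sigma} they converge to $N_1$ on compact sets uniformly as $\lambda\to1$. Hence there is $\kappa>0$ such that $N_\lambda$ is $\eta_0$-accurate for all $\lambda\in[1,1+\kappa]$.

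Given a \Clip{} instance, introduce variables $\zeta_{i,j,e}$ for $i\in[n]$, $j\in[J]$ and $e\in\{0,1\}$, and put
\[
 u_i(\zeta)=\sum_j\gamma_j(\zeta_{i,j,1}-\zeta_{i,j,0}),\qquad h_{i,j,e}(\zeta)=a_j(Wu(\zeta)+c)_i+a_j'+e .
\]
Add an anchor $z_0\in\R^{Mn}$, where $M$ is a large integer constant. The operator is
\[
 F(z_0,\zeta)=(\mathbf 1,\ h(\zeta)-\zeta)
\]
on the ball of rational radius $R$, where $(M-1)n\le R^p\le Mn$.

\begin{lemma}\label{lem:sound}
For suitable constants $M$ and $\rho\in(0,1]$, if $(z_0,\zeta)$ has gap at most $\rho n$, then $u(\zeta)$ solves the \Clip{} instance.
\end{lemma}
\begin{proof}
The multiplier in Lemma~\ref{lem:mult} satisfies $\lambda\ge(Mn)^{1/q}/R^{p-1}\ge1$. Write $h=h(\zeta)$ and $\xi=\sigma_\lambda(h)$. Comparison with $(z_0,\xi)$ gives
\[
 \ip{h-\zeta}{\xi-\zeta}\le\tfrac\lambda p(\norm\xi_p^p-\norm\zeta_p^p)+\rho n .
\]
The vector $h-\xi$ is a subgradient of $\frac\lambda p\norm\cdot_p^p$ at $\xi$. It follows that $\norm{\xi-\zeta}^2\le\rho n$, and for $p>2$ also that $\frac{2^{2-p}}p\norm{\xi-\zeta}_p^p\le\rho n$. For every $p$ we obtain
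\[
 \norm{\xi-\zeta}_1=O(\sqrt\rho\,n),\qquad\norm{\xi-\zeta}_p^p=O(n),
\]
with constants independent of $M$ and $\rho$. The vector $u(\xi)=N_\lambda(Wu(\zeta)+c)$ has bounded entries, whatever $\lambda$ is. Therefore $u(\zeta)$, $h$, $\xi$ and $\zeta$, in this order, have $\ell_p$ norm $O(n^{1/p})$. Say $\norm\zeta_p^p\le Bn$, where $B$ is independent of $M$ and $\rho$.

Next compare with $((1-\theta)z_0,\zeta)$ for $\theta\in(0,1)$. Since $\ip{\mathbf 1}{z_0}\le(Mn)^{1/q}R\le Mn$, dividing the first inequality of Lemma~\ref{lem:mult} by $R^p$ gives
\[
 \frac\lambda p\Bigl(1-(1-\theta)^p-\frac B{M-1}\Bigr)\le\frac{\theta M+1}{M-1}.
\]
As $\theta\to0$, the ratio $p\theta/(1-(1-\theta)^p)$ tends to $1$. Choosing $\theta$ small and then $M$ large thus forces $\lambda\le1+\kappa$. Finally, $\norm{u(\zeta)-u(\xi)}_1=O(\sqrt\rho\,n)$, so Lemma~\ref{lem:approx}(ii) applies for small $\rho$.
\end{proof}

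\subsection{Completing the proof of Theorem~\ref{thm:hard}}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $p<\infty$. The matrix of $F$ has bounded absolute row and column sums, and its constant term has bounded entries. So for a constant $C$, the operator $F(Rx)/(CR)$ on $B_p^d$ is standard and has coefficients in $[-1,1]$. Gaps are divided by $CR^2$. Since $d=(M+2J)n$, the required gap is $\rho n/(CR^2)=\Theta(d^{1-2/p})$.

For $p=\infty$, put $u=(x+\mathbf 1)/2$ and use the operator $(Wu+c-u)/C$. Its gap is at least
\[
 \tfrac2C\ip{Wu+c-u}{T(u)-u}\ge\tfrac2C\norm{T(u)-u}^2,
\]
so gap $2\delta_0^2n/C$ suffices. In both cases Lemma~\ref{lem:clip} gives the lower bounds.

Now let $p>2$. Every standard instance has $\norm A_{p\to q}\le d^{1-2/p}$. Our instances also have $\norm b_\infty=O(d^{-1/p})$, so $\norm b_q=O(d^{1-2/p})$. Dividing by $\Theta(d^{1-2/p})$ makes them intrinsic and makes the gap constant. Finally, in any standard instance, a point $x\in B_p^d$ with $\ip xb\ge\norm b_q-1$ is easy to compute and has gap at most $1+2\norm A_{p\to q}\le3d^{1-2/p}$.
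\end{proof}

For $p>2$, replication gives almost the same exponent without Theorem~\ref{thm:pcp}.

\begin{proposition}\label{prop:pad}
For $p>2$ and $\delta>0$, standard affine VIs are \PPAD-complete at gap $d^{1-2/p-\delta}$.
\end{proposition}
\begin{proof}
Let $F$ be an instance of~\cite[Theorem~4.1]{APY}, of dimension $d_0$ and gap $d_0^{-c}$. Choose $k$ with $k^{1/q}$ an integer, and put $Pz=k^{-1/q}\sum_{i=1}^kz^{(i)}$ for $z\in(\R^{d_0})^k$. Then $P$ maps $B_p^{kd_0}$ onto $B_p^{d_0}$, and $\norm P_{2\to2}^2=k^{2/p-1}$. So $k^{1-2/p}P^\top F(Pz)$ is standard and has gap $k^{1-2/p}\Gap(Pz;F)$ at $z$. Take $k$ to be a large power of $d_0$.
\end{proof}

\section{An approximation scheme for \texorpdfstring{$p<2$}{p<2}}

\begin{theorem}\label{thm:alg}
Let $1\le p<2$. Given rational $A,b$ with $\norm A_{2\to2}\le1$, and $\eps\in(0,1)$, a deterministic algorithm finds a point of gap at most $\eps$ in time $(2/\eps)^{O(\eps^{-p/(2-p)})}\poly(L)$. Under ETH for \PPAD, no algorithm runs in time $2^{O(\eps^{-a})}\poly(L)$ with $a<p/(2-p)$.
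\end{theorem}

In particular, gap $(\log\log d/\log d)^{2/p-1}$ can be reached in polynomial time. For the proof, it suffices to reach gap $O(\eps)$ when $1/\eps\ge2$ is an integer.

\subsection{Sparse descriptions of solutions}

Let $S_\tau(t)=\operatorname{sgn}(t)\max\{|t|-\tau,0\}$. For $r\le r'\le\infty$, the vector $S_\tau y$ has at most $(\norm y_r/\tau)^r$ nonzero entries, and
\begin{equation}\label{eq:soft}
 \norm{y-S_\tau y}_{r'}\le\tau^{1-r/r'}\norm y_r^{r/r'}.
\end{equation}
Put $\tau=\eps^{1/(2-p)}$ and $k=\tau^{-p}$. Choose a rational $\delta=\eps^{O(1)}$ with $\delta^{1-2/q}\le\eps/k^2$, and obtain $A'$ from $A$ by zeroing the entries of absolute value below $\delta$. Each row and column of $A'$ has at most $\delta^{-2}$ nonzero entries. Each column of $A-A'$ has $\ell_q$ norm at most $\eps/k^2$.

If $\norm y_p\le2$, then $\norm{y-S_{\tau^2}y}\le2\eps$ and $\norm{S_{\tau^2}y}_1\le8k^2$. Hence
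\begin{equation}\label{eq:local}
 \norm{Ay-A'S_{\tau^2}y}_q\le10\eps .
\end{equation}

For $s=(h,v)\in\R^d\times\R^d$, put $g(s)=(b+A'h+v)/\eps$. Let $x(s)$ be the Euclidean projection of $g(s)$ onto $B_p^d$, and let $\operatorname{res}(s)=\norm{Ax(s)-A'h-v}_q$. For $x=x(s)$ and $x'\in B_p^d$, the projection inequality gives $\ip{g(s)}{x'-x}\le\ip x{x'-x}\le1$. Therefore
\begin{equation}\label{eq:res}
 \Gap(x(s);F)\le\eps+2\operatorname{res}(s).
\end{equation}

\begin{lemma}\label{lem:exist}
There is an explicit grid $\Sigma\subset[-1,1]^2$ of size $\eps^{-O(1)}$, containing $0$, such that some $s^*\in\Sigma^d$ with at most $2k$ nonzero positions has $\operatorname{res}(s^*)\le3\eps$.
\end{lemma}
\begin{proof}
For $x\in B_p^d$, put $h=S_\tau x$ and $v=S_\tau(A(x-h))$. By~\eqref{eq:soft}, $h$ has at most $k$ nonzero entries and $\norm{x-h}\le\sqrt\eps$. So $v$ has at most $\eps/\tau^2=k$ nonzero entries, and
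\[
 \norm{A(x-h)-v}_q\le\tau^{1-2/q}\eps^{1/q}=\eps .
\]
Also $\norm{(A-A')h}_q\le\eps$. The map $x\mapsto x(h,v)$ is continuous, so Brouwer's theorem gives a fixed point, at which $\operatorname{res}(h,v)\le2\eps$. The function $\operatorname{res}$ is $\eps^{-O(1)}$-Lipschitz, so we may round the nonzero entries to a grid of spacing $\eps^{O(1)}$.
\end{proof}

\subsection{A local test}

The optimality conditions for projection give $x(s)=\sigma_{\lambda(s)}(g(s))$, where $\lambda(s)=\norm{g(s)-x(s)}_q$, and $\norm{x(s)}_p=1$ if $\lambda(s)>0$. In particular, $\lambda(s^*)$ is within $O(1/\eps)$ of $\norm b_q/\eps$. We guess the multiplier.

Given $s=(h,v)$ and $\lambda\ge0$, put $y=\sigma_\lambda(g(s))$ and $e=A'S_{\tau^2}y-A'h-v$. The pair $(s,\lambda)$ \emph{passes} if
\[
 \norm y_p^p\le1+\eps^2,\qquad \norm y_p^p\ge1-\eps^2\ \text{ unless }\lambda=0,\qquad\norm e_q\le20\eps .
\]

\begin{lemma}\label{lem:test}
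If $(s,\lambda)$ passes, then $\Gap(x(s);F)\le63\eps$. If $\lambda$ is $\lambda(s^*)$ rounded down to a multiple of $\eps^2/(16d)$, then $(s^*,\lambda)$ passes with $\eps^2/4$ in place of $\eps^2$ and $14\eps$ in place of $20\eps$.
\end{lemma}
\begin{proof}
Let $x=x(s)$. If $\lambda(s)>\lambda$, then $\norm x_p=1$ and each $x_i$ lies between $0$ and $y_i$. Hence $\norm{y-x}_p^p\le\norm y_p^p-\norm x_p^p\le\eps^2$. If $\lambda(s)<\lambda$, then $\lambda>0$, and the same bound holds with $x$ and $y$ exchanged. So in all cases $\norm{y-x}\le\eps$. Now~\eqref{eq:local} gives $\operatorname{res}(s)\le31\eps$, and we apply~\eqref{eq:res}.

For the second claim, \eqref{eq:sigma} gives $\norm{y-x(s^*)}_1\le\eps^2/16$. This yields the bounds on $\norm y_p^p$. With~\eqref{eq:local} it also yields $\norm e_q\le10\eps+\eps+3\eps$.
\end{proof}

\subsection{The search and proof of Theorem~\ref{thm:alg}}

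\begin{lemma}\label{lem:search}
Consider a graph on $[d]$ of maximum degree $\Delta\ge2$, and efficiently computable functions $\phi_i:\Sigma^d\to\{0,\dots,B\}^2$, where $\phi_i$ depends only on positions within distance $2$ of $i$. All values of $\Phi=\sum_i\phi_i$ on assignments with at most $k$ nonzero positions can be listed, each with a witness, using $(k\Delta|\Sigma|)^{O(k)}\poly(d,B)$ steps and evaluations.
\end{lemma}
\begin{proof}
Call two positions \emph{close} if their distance is at most $4$. Each position is close to at most $D=(\Delta+1)^4$ positions. If no position in the support of $s$ is close to one in the support of $s'$, then $\Phi(s+s')=\Phi(s)+\Phi(s')-\Phi(0)$. A \emph{piece} is a nonzero assignment whose support has size at most $k$ and is connected under closeness. We can list all pieces, of which there are at most $kd(kD|\Sigma|)^k$.

For $j=0,\dots,k$ and each value $\varphi$, we store some assignments with support size $j$ and value $\varphi$. The invariant is this: if such an assignment avoids a set $Y$ with $|Y|\le(k-j)D$, then so does a stored one.

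At level $0$ we store the zero assignment. At level $j$ we form all sums, of support size $j$, of a piece and a stored assignment that are nowhere close. To check the invariant, take an assignment avoiding $Y$ and split off a connected component, of size $j'$. The rest avoids $Y$ and all positions close to the component, which is a set of size at most $(k-j+j')D$. So the rest can be replaced by a stored assignment with the same size and value.

We then prune each family. Keep one assignment per support. While more than $j!(kD+1)^j$ remain, the greedy proof of the sunflower lemma~\cite{ER} finds $kD+2$ supports whose pairwise intersections all coincide. Delete one of them. If the deleted support avoids $Y$, then so does the common intersection, and $Y$ meets at most $kD$ of the others. The invariant is therefore preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Try every nonnegative multiple $\lambda$ of $\eps^2/(16d)$ within $O(1/\eps)$ of $\norm b_q/\eps$. Join $i$ and $j$ when $A'_{ij}$ or $A'_{ji}$ is nonzero. This graph has degree $\eps^{-O(1)}$, and $y_i$ and $e_i$ depend only on positions of $s$ within distance $2$ of $i$.

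The test concerns the sum of the terms $|y_i|^p$, and the condition $\sum_i|e_i/(20\eps)|^q\le1$. For $q=\infty$, replace the latter by $\sum_i\max\{|e_i|/\eps-14,0\}\le6$, which implies $\norm e_\infty\le20\eps$. Truncate each summand at $7$, and approximate it within $\eps^2/(10d)$ by a multiple of that number. Accept if the approximate sums pass with margin $\eps^2/10$. Every accepted pair passes, and by Lemma~\ref{lem:test} some pair $(s^*,\lambda)$ is accepted.

Lemma~\ref{lem:search}, with support size $\lfloor2k\rfloor$, finds an accepted pair $(s,\lambda)$ in time $(1/\eps)^{O(k)}\poly(L)$. We output a sufficiently close feasible rational approximation of $x(s)$, computed as in~\cite[Appendix~B]{APY}.

For the lower bound, at $\eps=c_pd^{1-2/p}$ a faster algorithm would run in time $2^{O(d^{a(2-p)/p})}\poly(L)$. This contradicts Theorem~\ref{thm:hard}.
\end{proof}

\section{Lower bounds at constant gap for \texorpdfstring{$1<p\le2$}{1<p<=2}}

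\begin{theorem}\label{thm:qp}
Assume ETH for \PPAD. Consider standard quadratic VIs with $p=2$, or intrinsic affine VIs with a fixed $1<p<2$. There are constants $\eps,a>0$ such that no algorithm reaches gap $\eps$ in time $d^{O(\log d/(\log\log d)^a)}\poly(L)$.
\end{theorem}

Both cases pass through one intermediate problem.

\begin{definition}
A \emph{bounded circuit} is an acyclic circuit whose wires carry real matrices and whose gates are of three types:
\begin{enumerate}[label=(\alph*),nosep]
\item an affine map whose linear part has operator norm $O(1)$ and whose offset has norm $O(1)$;
\item the matrix product of two wires;
\item a continuous real function of some scalar wires.
\end{enumerate}
The wiring, the norm bounds and the functions in (c) are fixed. Only the dimensions and the affine maps depend on the instance, and their coefficients can be approximated efficiently. The \emph{width} is the largest number of entries on a wire.
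\end{definition}

Reshaping is a gate of type (a), so tensor products, inner products and scalar multiples are available. Recall that $\norm{XY}\le\norm X\norm Y$. On inputs of bounded norm, every wire is therefore bounded and uniformly continuous, uniformly over instances. It is $O(1)$-Lipschitz there if the functions in (c) are locally Lipschitz. By the Weierstrass theorem, gates of type (c) can be removed at the cost of any prescribed constant error on such inputs.

\subsection{Simulating bounded circuits}

\begin{proposition}\label{prop:sim}
Fix $1<p\le2$ and $\delta\in(0,1)$. Let $f:\R^D\to B_2^D$ be a bounded circuit. In polynomial time one can construct a VI over an $\ell_p$ ball, of dimension polynomial in the width, such that every point of sufficiently small constant gap yields $y$ with $\norm{f(y)-y}\le\delta$. The VI is standard quadratic if $p=2$, and intrinsic affine if $p<2$.
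\end{proposition}

A \emph{register} is a linear map $\Gamma$ from a finite-dimensional $L_p$ space onto a Euclidean space, with $\norm{\Gamma\zeta}\le C\norm\zeta_p$ and $\norm{\mu(h)}_p\le\norm h$. Here $\mu(h)$ is the preimage of $h$ of least norm, and $C$ depends only on $p$. For $p=2$ we use identity maps.

For $p<2$, fix an even integer $r\ge2q+2$. Let $g,g',g''$ be independent random sign vectors, each with $r$-wise independent unbiased coordinates, on a uniform probability space of polynomial size~\cite{ABI}. Let $w$ be a linear combination of the monomials $1$, $g_i$, $g_ig'_j$, $g'_jg''_k$ and $g_ig''_k$. Its second and $r$-th moments are the same as for independent signs, so Bonami's inequality~\cite{Bon} gives $\norm w_r\le r\norm w_2$.

For any list $(\chi_i)$ of distinct such monomials, the map $\Gamma\zeta=(\E[\zeta\chi_i])_i$ is a register. Indeed, $\Gamma^*h=\sum h_i\chi_i$ has $L_q$ norm at most $r\norm h$, and it is a preimage of $h$ with $L_p$ norm at most $\norm h$. Such a register can multiply matrices.

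\begin{lemma}\label{lem:prod}
Let $1<p<2$ and $\Gamma\zeta=(\E\zeta,\ \E[\zeta gg'^\top],\ \E[\zeta g'g''^\top])$. If $\norm X,\norm Y=O(1)$ and $0<t\le1$, then
\[
 \E\bigl[\mu(1,tX,tY)\,gg''^\top\bigr]=(2-p)\,t^2XY+O(t^3),
\]
where the error is in Frobenius norm and is independent of the dimensions.
\end{lemma}
\begin{proof}
Put $\phi(s)=|s|^{q-2}s$ and $\mu=\mu(1,tX,tY)$. By Lagrange multipliers, $\mu=\phi(1+w)$ for some $w=a+g^\top X'g'+g'^\top Y'g''$. Since $q>2$, there is $c>0$ with $(\phi(1+s)-1)s\ge cs^2$ for all real $s$. Thus
\[
 c\norm w_2^2\le\E[(\mu-1)w]=t\ip X{X'}+t\ip Y{Y'}=O(t)\norm w_2 ,
\]
and so $\norm w_r=O(t)$. Pointwise,
\[
 \mu=1+(q-1)w+\tfrac12(q-1)(q-2)w^2+O(|w|^3+|w|^{q+1}).
\]
The quadratic term has $L_2$ norm $O(t^2)$, and the remainder has $L_2$ norm $O(t^3)$. Bessel's inequality gives $tX=(q-1)X'+O(t^2)$ and $tY=(q-1)Y'+O(t^2)$.

The only term of $1$, $w$ and $w^2$ that is odd in both $g$ and $g''$ is $2(g^\top X'g')(g'^\top Y'g'')$. Hence $\E[\mu gg''^\top]=(q-1)(q-2)X'Y'+O(t^3)$. Finally, $(q-2)/(q-1)=2-p$.
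\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sim}]
\emph{The construction.} A block $\zeta_0$ holds the input $y=\Gamma_0\zeta_0$, where $\Gamma_0\zeta_0=\E[\zeta_0g]$ if $p<2$. Put $\omega_0=\delta^2/400$. The ball will ensure $\omega_0\norm{\zeta_0}_p^p\le1$, so $y$ is bounded. Remove the gates of type (c), with error at most $\delta/8$ on such inputs.

Number the product gates $1,\dots,k$ in topological order. Gate $j$, with inputs $X$ and $Y$, gets a block $\zeta_j$, a register $\Gamma_j$ and a target $h_j$:
\begin{itemize}
\item For $p=2$, $\Gamma_j$ is the identity, $h_j=XY$, and the output of the gate is read as $\zeta_j$.
\item For $p<2$, $\Gamma_j$ is as in Lemma~\ref{lem:prod}, $h_j=(1,tX,tY)$, and the output is read as $\E[\zeta_jgg''^\top]/((2-p)t^2)$.
\end{itemize}
With these readings, $X$ and $Y$ are affine functions of $\zeta_0,\dots,\zeta_{j-1}$. Let $h_0$ be the output of the circuit, which is an affine function of all blocks.

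Define ideal blocks by $\zeta_0^\circ=\zeta_0$ and $\zeta_j^\circ=\mu_j(h_j(\zeta^\circ))$. Then $\norm{h_0(\zeta^\circ)-f(y)}\le\delta/4$. For $p<2$ this follows from Lemma~\ref{lem:prod} once $t$ is a small constant.

Add a scalar anchor $\zeta_*$. Let $M_0=1$, and let $\omega_j=\omega$ and $M_j=M$ for $j\ge1$, where $\omega$ and $M$ are constants chosen below. The ball and the operator are given by
\[
 |\zeta_*|^p+\sum_{j=0}^k\omega_j\norm{\zeta_j}_p^p\le1,\qquad
 \ip{F(\zeta)}\xi=\xi_*+\sum_{j=0}^kM_j\ip{h_j(\zeta)-\Gamma_j\zeta_j}{\Gamma_j\xi_j}.
\]
After a diagonal change of variables, this is a unit $\ell_p$ ball. On it, $F$ is bounded and $O(1)$-Lipschitz from $\ell_p$ to $\ell_q$. It is affine for $p<2$ and quadratic for $p=2$. Dividing by a constant and rounding the coefficients to polynomially many bits gives an instance of the required kind. So it suffices to analyze a point $\zeta$ of gap at most $\eps$ for $F$.

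\emph{Bounds on the blocks and the multiplier.} The anchor gives $\lambda\ge1$ in Lemma~\ref{lem:mult}. Replacing $\zeta_j$ by $\mu_j(h_j)$ in that lemma yields
\begin{equation}\label{eq:block}
 M_j\norm{h_j-\Gamma_j\zeta_j}^2\le\frac\lambda p\omega_j\bigl(\norm{\mu_j(h_j)}_p^p-\norm{\zeta_j}_p^p\bigr)+\eps .
\end{equation}
For $j\ge1$ it follows that $\norm{\zeta_j}_p^p\le\norm{\mu_j(h_j)}_p^p+2\eps/\omega$. Take $\eps\le\omega/2\le1$. By induction on $j$, all $\norm{\zeta_j}_p$ and $\norm{h_j}$ are at most a constant $B$ that is independent of $\omega$, $M$ and $\eps$. Fix $\omega$ with $k\omega B^p\le1/2$.

Now replace $\zeta_*$ and $\zeta_0$ by zero in the first inequality of Lemma~\ref{lem:mult}. This gives $\lambda/(2p)\le\zeta_*+\ip{h_0-y}y+\eps\le2+\norm{h_0}^2/4$, so
\begin{equation}\label{eq:lam}
 \lambda\le8+\norm{h_0}^2 .
\end{equation}

\emph{Accuracy.} Write $o(1)$ for quantities that tend to zero, uniformly over instances, as $M\to\infty$ and $\eps\to0$. By~\eqref{eq:block} and~\eqref{eq:lam}, for $j\ge1$ we have $\norm{h_j-\Gamma_j\zeta_j}=o(1)$ and $\norm{\zeta_j}_p\le\norm{\mu_j(h_j)}_p+o(1)$.

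We claim that $\norm{\zeta_j-\zeta_j^\circ}_p=o(1)$. If this holds for the earlier blocks, then $h_j$ is within $o(1)$ of $h_j^\circ=h_j(\zeta^\circ)$. So $\zeta'=\zeta_j+\mu_j(h_j^\circ-\Gamma_j\zeta_j)$ is a preimage of $h_j^\circ$ within $o(1)$ of $\zeta_j$. The quotient norm $h\mapsto\norm{\mu_j(h)}_p$ is $1$-Lipschitz, so $\norm{\zeta'}_p\le\norm{\zeta_j^\circ}_p+o(1)$. Strong convexity and the minimality of $\zeta_j^\circ$ give
\[
 (p-1)\norm{\zeta'-\zeta_j^\circ}_p^2\le\norm{\zeta'}_p^2-\norm{\zeta_j^\circ}_p^2=o(1),
\]
which proves the claim.

Fix $M$ and $\eps\le\delta^2/8$ so that $\norm{h_0-f(y)}\le\delta/2$. Then $\norm{h_0}\le2$, and~\eqref{eq:lam} improves to $\lambda\le12$. With $j=0$, \eqref{eq:block} gives $\norm{h_0-y}^2\le48\omega_0+\eps\le\delta^2/4$.
\end{proof}

It remains to construct a hard bounded circuit.

\begin{proposition}\label{prop:lift}
There is a constant $\delta>0$ with the following property. From a \Clip{} instance one can construct a bounded circuit $f:\R^D\to B_2^D$ of width $2^{\Theta(\sqrt n\log n)}$ such that every point moved by at most $\delta$ under $f$ yields a solution. Construction and decoding take time polynomial in the width and the input length.
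\end{proposition}

\subsection{An easy field and a hard field}

We start from the selector equations of~\cite{APY}: if $\alpha=1+t\beta$ and $\beta=-t\alpha$, then $\alpha=\psi(t):=1/(1+t^2)$. Apply Lemma~\ref{lem:approx}(i) to this $\psi$ with accuracy $\eta_0$.

For each \emph{cell} $l=(i,j)\in[n]\times[J]$, introduce three coordinates $\xi_l=(t_l,\alpha_l,\beta_l)$, and let $m=3Jn$. Put
\[
 u_i(\xi)=\sum_j\gamma_j\alpha_{i,j},\qquad h_l(\xi)=\bigl(a_j(Wu(\xi)+c)_i+a_j',\,1,\,0\bigr),\qquad Q_l(\xi)=(0,\,t_l\beta_l,\,-t_l\alpha_l).
\]
Let $R\ge1$ and $\rho\in(0,1]$ be constants chosen below. Set $K=\lceil\rho R^2\sqrt n\rceil$ and $\rho'=K/(R^2\sqrt n)$. For large $n$ we have $K\ge3$ and $\rho\le\rho'\le2\rho$.

With a unit vector $x=(x_0,y)\in\R^{1+m}$, $x_0\ge0$, we associate $\xi=R\sqrt n\,y$. A \emph{random word} has independent letters in $\{0,\dots,m\}$, with letter $i$ having probability $x_i^2$. For a word $s$, we use the following counts:
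\begin{itemize}[nosep]
\item $|s|$ is the number of nonzero letters;
\item $A_l(s)$ is the number of letters equal to the first coordinate of cell $l$;
\item $B_l(s)$ is the number of letters equal to one of its other two coordinates;
\item $Z(s)$ is the number of cells with $A_l(s)B_l(s)>0$.
\end{itemize}
Define the weight $w_l=((1+A_l)(1+B_l)(1+Z))^{-1/2}$, and put
\[
 \nu=\sqrt K\,\E(1+|s|)^{-1/2}\quad(s\text{ of length }K-1),\qquad\theta_l=\E\,w_l(s)\quad(s\text{ of length }K-2).
\]
The damped quadratic map is $\widehat Q_l=K\theta_lQ_l(y)=\rho'\theta_lQ_l(\xi)/\sqrt n$. The easy and hard fields are
\[
 g_0(y)=-\nu y,\qquad g_1(y)=\widehat Q+\rho'\bigl(h(\xi)-\xi\bigr)/\sqrt n .
\]
Write $g_\sigma=(1-\sigma)g_0+\sigma g_1$ for $\sigma\in[0,1]$. Jensen's inequality gives
\begin{equation}\label{eq:nu}
 \nu\ge\sqrt{K/(1+K\norm y^2)} .
\end{equation}

\begin{lemma}\label{lem:fields}
There are constants $R,\rho,\eta_1>0$ such that the following holds for large $n$ and $\norm y^2\le1/2$. If $\norm{g_\sigma(y)}\le\eta_1$, then $\norm y\le1/3$. If moreover $\sigma=1$, then $u=u(\xi)$ satisfies $\norm{u-T(u)}_1\le\delta_0n/2$.
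\end{lemma}
\begin{proof}
Take $\eta_1=\rho\min\{\rho,1/R\}$. By~\eqref{eq:nu}, $\nu\ge1$. Dividing $\sqrt n\,g_\sigma$ by $\sigma\rho'+(1-\sigma)\nu/R\ge\min\{\rho,1/R\}$ gives
\begin{equation}\label{eq:cell}
 \xi_l=\sigma'\bigl(\theta_lQ_l(\xi)+h_l(\xi)\bigr)+e_l,\qquad\norm e\le\rho\sqrt n ,
\end{equation}
where $\sigma'\in[0,1]$, and $\sigma'=1$ if $\sigma=1$. Pair~\eqref{eq:cell} with $(0,\alpha_l,\beta_l)$. The quadratic term cancels, so $\norm{(\alpha_l,\beta_l)}\le1+\norm{e_l}$. The first coordinate of~\eqref{eq:cell} then bounds $(t_l)_l$. Thus $\norm\xi\le B\sqrt n$ for a constant $B\ge1$ independent of $R$ and $\rho$. Choosing $R=3B$ proves the first claim.

Now let $\sigma=1$. The constants below are independent of $\rho$. From the definition of $g_1$ and the bound on $\xi$, we get $\norm{\widehat Q}=O(\rho)$. We show that this forces the damping to be small.

Write $y_l=(y_{l1},y_{l2},y_{l3})$, and put
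\[
 \pi_l=Ky_{l1}^2,\qquad\pi_l'=K(y_{l2}^2+y_{l3}^2),\qquad V=\sum_l\min\{1,\pi_l\}\min\{1,\pi_l'\}.
\]
We have $\E A_l\le\pi_l$, $\E B_l\le\pi_l'$ and $\E[A_lB_l]\le\pi_l\pi_l'$, so $\E Z\le V$. The weight $w_l$ is a convex decreasing function of $(A_l,B_l,Z)$. Hence
\[
 \theta_l^2\ge\frac1{(1+\pi_l)(1+\pi_l')(1+V)},\qquad\norm{\widehat Q}^2=\sum_l\theta_l^2\pi_l\pi_l'\ge\frac V{4(1+V)} .
\]
For small $\rho$ this gives $V=O(\rho^2)$. Also $0\le1-\theta_l\le\min\{1,\pi_l+\pi_l'+V\}$. Therefore $\sum_l(1-\theta_l)^2\le K+JnV=O(\rho^2n)$ for large $n$.

Solving the last two coordinates of~\eqref{eq:cell} gives $|\alpha_l-\psi(\theta_lt_l)|\le\norm{e_l}$. Since $\psi$ is $1$-Lipschitz,
\[
 \bigl|\alpha_l-\psi(a_j(Wu+c)_i+a_j')\bigr|\le2\norm{e_l}+(1-\theta_l)|t_l| .
\]
By Cauchy--Schwarz, the sum over $l$ is $O(\rho n)$. For small $\rho$, Lemma~\ref{lem:approx}(ii) applies.
\end{proof}

\subsection{Computing on tensor powers}

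Identify $(\R^{1+m})^{\otimes2K}$ with the square matrices indexed by words of length $K$. Let $\cS$ be the subspace of tensors invariant under all permutations of the $2K$ factors, and let $\Pi$ be the orthogonal projection onto $\cS$. For a unit vector $x$ and $v\perp x$, put
\[
 z=x^{\otimes K},\qquad P_x=zz^\top,\qquad\dot z=\frac1{\sqrt K}\sum_{i=1}^Kx^{\otimes(i-1)}\otimes v\otimes x^{\otimes(K-i)},\qquad\tau_x(v)=\dot zz^\top+z\dot z^\top .
\]
The matrix $\tau_x(v)$ is the derivative of $P_x$ in the direction $v/\sqrt K$. It lies in $\cS$, is orthogonal to $P_x$, and satisfies $\ip{\tau_x(v)}{\tau_x(v')}=2\ip v{v'}$. Write $P_0$ for $P_x$ at $x=(1,0,\dots,0)$.

Since $P_{-x}=P_x$, we always take $x_0\ge0$. For $\norm y^2\le1/2$, lift $g_\sigma$ to the tangent vector
\[
 v_\sigma=\bigl(-\ip{g_\sigma(y)}y/x_0,\ g_\sigma(y)\bigr)\perp x .
\]

\begin{lemma}\label{lem:circuits}
There are bounded circuits $\kappa,\hat y,Y_0,Y_1$, which are $O(1)$-Lipschitz on the unit ball, such that $Y_0$ and $Y_1$ take values in $\cS$, and $\kappa(P_x)=\norm y^2$ for all $x$. Moreover, if $\norm y^2\le1/2$, then $\hat y(P_x)=y$ and $Y_i(P_x)=\tau_x(v_i)$.
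\end{lemma}
\begin{proof}
We describe the circuits by their action on $P=P_x$. Any partial trace of a product $XY$ is a single matrix product after reshaping. Let $\tr_{>j}$ trace out all of the $K$ factors except the first $j$.

The matrix $\tr_{>1}(PP)=xx^\top$ contains $x_0^2$ and $x_0x$. This gives $\kappa=1-x_0^2$. Dividing by $\max\{x_0^2,1/2\}^{1/2}$, which is a Lipschitz operation, gives $x$ and $y$ whenever $\norm y^2\le1/2$. Later divisions by $x_0$ are done in the same way.

\emph{The fields.} Define two diagonal matrices indexed by words of length $K$. The entry of $\Lambda_0$ at $(i,s)$ is $\sqrt{K/(1+|s|)}$ if $i\ne0$. The entry of $\Lambda_1$ at $(i,i',s)$ is $Kw_l(s)$ if $i$ is the first coordinate of a cell $l$ and $i'$ is one of its other two. All other entries are zero.

Fix a word of length $K$, with counts $A_l,B_l,Z$, and average over its rearrangements. The average of $\Lambda_0^2$ is at most $1$. Deleting two letters of one cell lowers $Z$ by at most one, so the average of $\Lambda_1^2$ is at most
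\[
 \sum_{l:\,A_lB_l>0}\frac{A_lB_l}{K(K-1)}\cdot\frac{K^2}{A_lB_lZ}\le2 .
\]
The rows of a matrix in $\cS$ do not change when their index is rearranged. So $X\mapsto\Lambda_i\Pi X$ has norm at most $\sqrt2$ and is an allowed gate.

The entry $(i,0)$ of $\tr_{>1}(\Lambda_0P\cdot P)$ is $x_0\nu y_i$. The entry $((i,i'),(0,0))$ of $\tr_{>2}(\Lambda_1P\cdot P)$ is $x_0^2K\theta_ly_iy_{i'}$. These give $g_0$ and $\widehat Q$. The rest of $g_1$ is an affine function of $y$ with bounded norm and offset. We thus obtain $v_0$ and $v_1$.

\emph{The tangent vector.} Let $v\perp x$. Tracing the first factor out of $PP$ gives $(xx^\top)^{\otimes(K-1)}$, so we can form
\[
 \Omega=(vx^\top-xv^\top)\otimes(xx^\top)^{\otimes(K-1)} .
\]
Let $\mathcal A_i$ be the space of matrices that are antisymmetric under transposition of factor $i$ and symmetric under transposition of each other factor. These $K$ spaces are mutually orthogonal, and exchanging factors $1$ and $i$ maps $\mathcal A_1$ isometrically onto $\mathcal A_i$. Consider the linear map that projects onto $\mathcal A_1$, sums the $K$ exchanges, and divides by $\sqrt K$. It has norm $1$, and it sends $\Omega$ to $\Xi=\dot zz^\top-z\dot z^\top$. Finally, $\tau_x(v)=\Pi(\Xi P-P\Xi)$.
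\end{proof}

\subsection{Recognizing tensor powers}

The first lemma shows that $\tr U^3$ detects proximity to a tensor power. It is a real symmetric form of the product test~\cite{HM}, proved by the induction of~\cite{SW}.

\begin{lemma}\label{lem:global}
If $U\in\cS$, $\norm U=1$ and $\tr U^3\ge1-\delta>0$, then $\norm{U-P_x}\le6\sqrt\delta$ for some $x$.
\end{lemma}
\begin{proof}
For a real unit tensor $w$, let $a(w)$ be the squared norm of $w\otimes w$ after each factor is symmetrized with its copy. Let $\omega(w)$ be the largest squared inner product of $w$ with a unit product tensor. We claim that $1-a(w)\ge(1-\omega(w)^2)/4$.

This is clear for one factor. In general, take a singular value decomposition $w=\sum_i\sqrt{\lambda_i}\,e_i\otimes w_i$ across the first factor, with $\lambda_1$ largest. Symmetrizing that factor leaves squared norm $(1+\sum\lambda_i^2)/2\le(1+\lambda_1)/2$. The other symmetrizations remove $\lambda_1^2(1-a(w_1))$ from the component along $e_1\otimes e_1$, and do not enlarge its orthogonal complement. By induction,
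\[
 1-a(w)\ge\frac{1-\lambda_1}2+\lambda_1^2\,\frac{1-\omega(w_1)^2}4\ge\frac{1-\lambda_1^2\omega(w_1)^2}4 .
\]
The claim follows because $\omega(w)\ge\lambda_1\omega(w_1)$.

The largest eigenvalue of $U$ is at least $\tr U^3\ge1-\delta$. Its unit eigenvector $w$ lies in the range of $U$, so it is a symmetric tensor. The symmetrizations fix $U$, so $a(w)\ge\ip U{ww^\top}^2\ge1-2\delta$. Hence $\omega(w)\ge1-8\delta$. By Banach's theorem~\cite{Ban}, for a symmetric tensor the maximum defining $\omega$ is attained at some $x^{\otimes K}$. Therefore $\norm{U-P_x}\le\norm{U-ww^\top}+\norm{ww^\top-P_x}\le\sqrt{2\delta}+4\sqrt\delta$.
\end{proof}

The second lemma shows that squaring contracts the normal directions and has only a second-order effect on the tangent directions.

\begin{lemma}\label{lem:localgeo}
Let $U\in\cS$ be a unit tensor. Let $P=P_x$ be a nearest tensor power, and suppose $\norm{U-P}\le1/10$. Write $U=aP+E$ with $E\perp P$, and put $s=\norm E$. Then $\norm{U-P}\le2s$, and every $\tau=\tau_x(v)$ satisfies
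\[
 \ip U\tau=0,\qquad|\ip{U^2}\tau|\le s^2\norm\tau,\qquad\ip{U^2}E\le\tfrac35s^2 .
\]
\end{lemma}
\begin{proof}
We have $0<a\le1$, $s\le1/10$ and $\norm{U-P}^2=2-2a\le2s^2$. Optimality of $x$ gives $\ip U\tau=\ip E\tau=0$. Expand $U^2=a^2P+a(PE+EP)+E^2$. Since $P\tau+\tau P=\tau$, we get $\ip{U^2}\tau=\ip{E^2}\tau$, which proves the second bound.

For the last bound, rotate so that $x=(1,0,\dots,0)$. By the orthogonality relations, the symmetric tensor $E$ vanishes on words of length $2K$ with fewer than two nonzero letters. For any other word, at most a quarter of its rearrangements end in $K$ zeros. Thus $\norm{Ez}^2\le s^2/4$, and $\ip{U^2}E=2a\norm{Ez}^2+\tr E^3\le s^2/2+s^3$.
\end{proof}

\subsection{A field without spurious zeros}

Let $c_0=10^{-4}$. We will choose a small constant $c_1$, and then a much smaller constant $\eta$. Define
\begin{gather*}
 \varphi_0(U)=\ip U{P_0}-1+c_1,\qquad\varphi(U)=\min\bigl\{\tr U^3-1+c_0/2,\ \ 1/4-\kappa(U)\bigr\},\\
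 H_\sigma(U)=\Pi(U^2)+\eta\bigl((1-\sigma)Y_0(U)+\sigma Y_1(U)\bigr).
\end{gather*}
On the unit sphere of $\cS$, the function $\varphi_0$ is positive on a small cap around $P_0$. The function $\varphi$ is positive on a tube around the tensor powers with $\norm y<1/2$.

For $X\in\cS$, put $r=\norm X$ and $U=X/\max\{1,r\}$. Define a pair $(\bar\varphi,\bar H)$ by the following table. It is interpolated linearly in $r$, and is independent of $r$ for $r\le1$ and for $r\ge5$.
\[
\begin{array}{c|ccccc}
 r&1&2&3&4&5\\\hline
 \bar\varphi&\varphi_0(U)&\varphi_0(U)&\varphi(U)&\varphi(U)&-1\\
 \bar H&P_0&H_0(U)&H_0(U)&H_1(U)&H_1(U)
\end{array}
\]
The field is
\[
 G(X)=\bar\varphi\,U+\bar H-\ip{\bar H}UU .
\]
It maps $\cS$ to $\cS$ and is computed by a bounded circuit. As $r$ grows, we switch on the easy field, widen the cap to the tube, and then pass to the hard field.

\begin{lemma}\label{lem:zeros}
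For suitable $c_1$ and every sufficiently small $\eta$, if $\norm{G(X)}\le\eta^2$, then there is $x=(x_0,y)$ with $\norm{U-P_x}=O(\eta)$, $\norm y^2\le1/2$ and $\norm{g_1(y)}=O(\eta)$.
\end{lemma}
\begin{proof}
All implied constants are independent of $c_1$ and $\eta$. For $r\le1$ we have $G(X)=P_0-(1-c_1)X$, which has norm at least $c_1$. So $r>1$ and $\norm U=1$. With $\vartheta=\ip{\bar H}U$, orthogonality gives
\begin{equation}\label{eq:zero}
 |\bar\varphi|\le\eta^2,\qquad\norm{\bar H-\vartheta U}\le\eta^2 .
\end{equation}

\emph{The point lies near the tube.} The condition $\varphi_0(U)\ge-c_1$ means $\norm{U-P_0}\le2\sqrt{c_1}$. Since $\varphi$ is Lipschitz and $\varphi(P_0)=c_0/2$, for small $c_1$ this condition implies $\varphi(U)\ge c_0/4$. The number $\bar\varphi$ is a convex combination of $\varphi_0(U)$, $\varphi(U)$ and $-1$. So~\eqref{eq:zero} gives $\varphi(U)\ge-\eta^2$ in every case. Thus $\tr U^3\ge1-c_0$, and by Lemma~\ref{lem:global} we may use Lemma~\ref{lem:localgeo} and its notation $x,E,s$.

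Write $\bar H=tP_0+(1-t)H_\sigma(U)$ with $t\in[0,1]$, and put $\Delta=\norm{P_x-P_0}$. Then
\begin{equation}\label{eq:Delta}
 \Delta^2=2-2(1-\norm y^2)^K\le2K\norm y^2 .
\end{equation}
If $t>0$, then $r<2$, $\sigma=0$ and $\bar\varphi=\varphi_0(U)$, so $\Delta\le2\norm{U-P_0}\le4\sqrt{c_1}$. Also $\ip{H_\sigma(U)}U\ge1-c_0-O(\eta)$. Hence $\vartheta\ge9/10$ for every $t$.

\emph{The normal direction.} Pair the vector in~\eqref{eq:zero} with $E$. Since $\ip{P_0}E\le\Delta s$, we get $\frac9{10}s^2\le t\Delta s+\frac35s^2+O(\eta s)$. Therefore
\begin{equation}\label{eq:normal}
 s=O(\eta+t\Delta).
\end{equation}
In particular, $\norm y^2\le\kappa(U)+O(s)\le1/4+O(\eta+\sqrt{c_1})\le1/2$. So Lemma~\ref{lem:circuits} gives $Y_i(U)=\tau_x(v_i)+O(s)$.

\emph{The tangent direction.} If $v_\sigma\ne0$, pair the vector in~\eqref{eq:zero} with $\tau=\tau_x(v_\sigma/\norm{v_\sigma})$. By Lemma~\ref{lem:localgeo} and~\eqref{eq:normal},
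\begin{equation}\label{eq:tangent}
 t\ip{P_0}\tau+2(1-t)\eta\norm{v_\sigma}\le O(s^2+\eta s+\eta^2)=O(\eta^2+t\Delta^2).
\end{equation}
Thus $s=O(\eta)$ and $\norm{g_\sigma(y)}\le\norm{v_\sigma}=O(\eta)$ whenever $t=0$. We now distinguish four ranges of $r$.

\begin{itemize}
\item $1<r<2$. We claim that $\Delta=O(\eta)$, and may assume $y\ne0$. For small $c_1$, \eqref{eq:Delta} gives $x_0^{2K}\ge3/4$, and so $K\norm y^2\le1$. The unit vector along $v_0$ is $(\norm y,-x_0y/\norm y)$. By~\eqref{eq:nu} and~\eqref{eq:Delta},
\[
 \ip{P_0}\tau=2\sqrt K\norm y\,x_0^{2K-1}\ge\Delta,\qquad2\norm{v_0}\ge2\nu\norm y\ge\Delta .
\]
For small $c_1$, the term $O(t\Delta^2)$ in~\eqref{eq:tangent} is at most $t\Delta/2$. Hence $(t/2+(1-t)\eta)\Delta=O(\eta^2)$, which proves the claim. It follows that $\norm{U-P_0}=O(\eta)$, so $\varphi_0(U)\ge c_1/2$. This contradicts~\eqref{eq:zero}.

\item $2\le r\le3$. Here $t=\sigma=0$, so $\nu\norm y=O(\eta)$. By~\eqref{eq:nu}, $\sqrt K\norm y=O(\eta)$, and again $\norm{U-P_0}=O(\eta)$. Then $\varphi_0(U)\ge c_1/2$ and $\varphi(U)\ge c_0/4$, which contradicts~\eqref{eq:zero}.

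\item $3<r\le4$. Here $t=0$, and Lemma~\ref{lem:fields} gives $\norm y\le1/3$. So $\bar\varphi=\varphi(U)\ge\varphi(P_x)-O(\eta)=c_0/2-O(\eta)$, which contradicts~\eqref{eq:zero}.

\item $r>4$. Here $t=0$ and $\sigma=1$, and the conclusion of the lemma holds.\qedhere
\end{itemize}
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:qp}}

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
For $X\in\cS$, let $\tilde f(X)$ be the projection of $X+G(X)$ onto the Euclidean ball of radius $6$. Put $f(X')=\tilde f(6\Pi X')/6$. This is a bounded circuit of width $(m+1)^{2K}=2^{\Theta(\sqrt n\log n)}$.

Suppose $\norm{f(X')-X'}\le\eta^2/6$, and let $X=6\Pi X'$. Since $f$ takes values in $\cS$, we have $\norm{\tilde f(X)-X}\le\eta^2$. If the projection were active, we would have $r\ge5$ and $\ip{G(X)}U=-1$. Then $\ip{\tilde f(X)}U\le r-1$, a contradiction. Hence $\norm{G(X)}\le\eta^2$.

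By Lemmas~\ref{lem:zeros} and~\ref{lem:fields}, the vector $\hat y(U)$ is within $O(\eta)$ of some $y$ for which $u=u(R\sqrt n\,y)$ satisfies $\norm{u-T(u)}_1\le\delta_0n/2$. Using a rational approximation of $\hat y(U)$ in place of $y$ changes $u$ by $O(\eta n)$ in $\ell_1$ norm. For small $\eta$, the result solves the instance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qp}]
Propositions~\ref{prop:lift} and~\ref{prop:sim} reduce \Clip{} to a VI of the stated kind, with constant gap and $\log d=\Theta(\sqrt n\log n)$. An algorithm with the stated running time would solve \Clip{} in time $2^{O(n/\log^{a-2}n)}\poly(L)$. For large $a$, this contradicts Lemma~\ref{lem:clip}.
\end{proof}

\begin{remark}
For intrinsic instances, the bound $2^{\widetilde\Omega(d)}$ of Theorem~\ref{thm:hard} fails when $1<p<2$. Let $x^*$ be an exact solution. Then $Ax^*$ lies in the convex hull of the vectors $\pm\lceil d^{1/q}\rceil Ae_i$. By the approximate Carath\'eodory theorem~\cite{Bar}, it is within $\ell_q$ distance $\eps$ of an average $g$ of $O(d^{2/q}/\eps^2)$ of them. For each candidate $g$, minimize the convex function $2\norm{Ax-g}_q+\norm{g+b}_q-\ip x{g+b}$ over $B_p^d$. It bounds the gap at $x$ from above, and for the right $g$ it is at most $4\eps$ at $x^*$. The running time is $d^{O(d^{2/q}/\eps^2)}\poly(L)$.
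\end{remark}

\section{Conclusions}

For standard affine VIs, the best gap attainable in polynomial time is $\Theta(d^{1-2/p})$ when $p>2$, unless \PPAD{} is easy. When $p<2$, there is an approximation scheme whose dependence on $\eps$ is essentially optimal under ETH for \PPAD. Under that hypothesis, quadratic Euclidean VIs and intrinsic affine VIs with $1<p<2$ have no polynomial-time approximation scheme. Whether these two problems are \PPAD-hard at constant gap, or can be solved in quasi-polynomial time, remains open.

\end{document}
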